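# Complete Correction of Residual Confounding in Time-Series Studies Using Future Exposures

Claude

*Autonomous unpublished manuscript*

## Introduction

Residual confounding is a standing objection to time-series studies of air pollution and health. Days with high and low exposure can differ in ways that adjustment for weather and season does not capture. Exposure recorded after the health event offers a check. It cannot have caused the event, so an association with it suggests a shared cause (1, 2).

Flanders, Strickland and Klein (3) asked whether this "future indicator" can also correct the estimate. For linear and log-linear models, they showed that including tomorrow's exposure reduces the bias under certain sign conditions. Removing the rest required a parameter $\lambda^*$ that their assumptions do not identify. This leaves two questions. Can future exposures remove all of the confounding? And if they show no association with the outcome, is confounding absent?

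Later work gives answers under further assumptions. Miao and Tchetgen Tchetgen (4) obtained full correction from an autoregressive exposure model or an added negative control outcome. Proximal causal inference (5) is nonparametric, and can draw its controls from other days of the same series (6, 7). It requires rank or completeness conditions, which say that the controls reflect all relevant variation in the confounder. Methods that use long histories and futures (8, 9), a Markov model for the whole series (10) or a single proxy (11) also need such conditions. Without them, the usual recourse is to bounds (12). Alexandrovich et al (13) derived the needed rank from an invertible transition matrix, but only for time-invariant models whose observations are independent given the hidden states. Hochsprung et al (14) obtained generic identification in linear autoregressions with a known graph.

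Our goal is to show that a time series needs no rank condition on its controls. Suppose that the confounder has $r$ levels and persists, in the sense that its day-to-day transitions are invertible. Then an explicit function of the observed distribution equals the confounding bias on all but $2(r-1)$ days, however long the study. If the future indicators show nothing, at most $r-1$ days are confounded. Exposure and outcome may depend arbitrarily on all earlier exposures, exposure may affect the confounder, and every mechanism may change daily.

Our main result is that in a stationary series the whole same-day dose–response curve is identified. This holds for categorical confounders, for Gaussian confounders of any finite dimension that enter the exposure linearly, and for reversible confounders on any state space whose transition eigenvalues decay faster than geometrically. The last condition is sharp: no geometric rate suffices.

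## Methods

We first treat a categorical confounder, and then turn to continuous confounders and estimation.

### *Assumptions*

On day $t=1,\dots,T$, the measured covariates $C_t$ and the unmeasured confounder $U_t$ are determined first, then the exposure $X_t$, and then the outcome $Y_t$. Let $H_t$ be the history of exposures and covariates just before $X_t$, so that $H_{t+1}=(H_t,X_t,C_{t+1})$. The initial history $H_1$ is arbitrary and may be an infinite past. All variables take values in standard Borel spaces.

**A1)** The counterfactual outcome is $Y_t(x)=y_t(x,H_t,\varepsilon_t)\in[0,1]$, and $Y_t=Y_t(X_t)$. The term $\varepsilon_t$ collects all other causes. It may include $U_t$ and earlier confounders and outcomes.

**A2)** Let $\mathcal F_t$ consist of $H_t$ and all $U_s,\varepsilon_s$ with $s\le t$. Given $\mathcal F_t$, the law of $X_t$ depends only on $(H_t,U_t)$. Given $\mathcal F_t$ and $X_t$, the law of $(C_{t+1},U_{t+1})$ depends only on $(H_t,X_t,U_t)$.

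**A3)** $X_t$ has a positive conditional density $\pi_t(x\mid H_t,U_t)$ with respect to a fixed $\sigma$-finite measure.

**A4a)** $U_t$ has $r$ levels. Let $B_t(u,u')$ be the conditional density of $(C_{t+1},U_{t+1})$, evaluated at the realized $C_{t+1}$ and at $u'$, given $H_t$, $X_t$ and $U_t=u$. The $r\times r$ matrix $B_t$ is almost surely nonsingular.

Assumption A2 imposes the basic property of the future indicator (3) on every day. Adjusting for $U_t$ would suffice, health events do not alter later exposure, and the confounder carries forward through its current state. The bound in A1 is harmless, since the results can be applied to indicators of $Y_t\le c$.

Without covariates, $B_t$ is the transition matrix of the confounder. The law of future exposures given $U_t$ factors through $B_t$, so completeness of those exposures for $U_t$ implies A4a. The converse is false, because A4a says nothing about how $U_t$ affects exposure.

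Two models are *equivalent* if they give the same distribution to $(H_{T+1},Y_1,\dots,Y_T)$. A prime marks quantities in the second model. The target is

$$\theta_t(h,x)=E[Y_t(x)\mid H_t=h],$$

and we write $\theta_t$ for $\theta_t(H_t,X_t)$.

### *Mean of $Y_t$ conditional on future exposures*

Let $m_t(h,x,u)=E[Y_t(x)\mid H_t=h,U_t=u]$. By A2, $\varepsilon_t$ is independent of $X_t$ and all later exposures and covariates, given $(H_t,U_t)$. Hence

$$E[Y_t\mid H_s]=E[m_t(H_t,X_t,U_t)\mid H_s],\qquad s>t. \tag{1}$$

Fix a realized history. Let $p_t$ be the row vector of probabilities $\Pr(U_t=u\mid H_t)$. Let $A_t$ be the matrix $\operatorname{diag}\{\pi_t(X_t\mid H_t,\cdot)\}B_t$, rescaled so that $p_tA_t\mathbf 1=1$. Bayes' rule gives $p_{t+1}=p_tA_t$ and

$$\Pr(U_t=u\mid H_s)=p_t(u)\,(A_t\cdots A_{s-1}\mathbf 1)(u),\qquad s\ge t .$$

By A3 and A4a, $\Phi_t=A_1\cdots A_{t-1}$ is invertible, with $\Phi_1=I$. Put $v_s=\Phi_s\mathbf 1$. Let $\ell_t$ be the row vector with entries $p_t(u)m_t(H_t,X_t,u)$, multiplied on the right by $\Phi_t^{-1}$. Equation 1 and the definition of $\theta_t$ give

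$$\ell_tv_s=E[Y_t\mid H_s]\quad(s>t),\qquad \ell_tv_t=\theta_t. \tag{2}$$

### *Magnitude of confounding*

The bias of the regression that uses no future exposure is

$$b_t=E[Y_t\mid H_{t+1}]-\theta_t .$$

The association of $Y_t$ with the future indicator $(X_s,C_{s+1})$ is

$$\Gamma_{ts}=E[Y_t\mid H_{s+1}]-E[Y_t\mid H_s],\qquad t<s\le T .$$

These associations are determined by the observed distribution.

**Claim 1.** Under A1–A3 and A4a, there is almost surely a $T\times T$ matrix of rank at most $r-1$ with the associations $\Gamma_{ts}$ above its diagonal and the biases $b_t$ on its diagonal.

*Proof.* Put $w_s=v_{s+1}-v_s$. By Equation 2, the matrix $(\ell_tw_s)$ has the stated entries. Since $p_1v_s=p_s\mathbf 1=1$ for all $s$, every $w_s$ lies in the $(r-1)$-dimensional space $\{w:p_1w=0\}$. ∎

### *Confounding correction*

Correction therefore amounts to filling in a diagonal. Let $G_t$ be the matrix $(\Gamma_{ij})_{i<t<j}$ and $G_t^+$ its Moore–Penrose inverse. Define

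$$\tilde b_t=(\Gamma_{t,t+1},\dots,\Gamma_{tT})\;G_t^{+}\;(\Gamma_{1t},\dots,\Gamma_{t-1,t})^{\top}, \tag{3}$$

with $\tilde b_1=\tilde b_T=0$. This is a double negative control formula, with earlier outcomes and later exposures as the controls (6, 8). It does not involve $r$. The new point is that it holds without a rank condition on $G_t$.

**Claim 2.** Under A1–A3 and A4a, the following hold almost surely.

1. $\tilde b_t=b_t$ on all but at most $2(r-1)$ days.
2. Equivalent models with $r$ and $r'$ levels have $\theta_t=\theta_t'$ on all but at most $r+r'-2$ days.
3. If every $\Gamma_{ts}$ is zero, then $b_t=0$ on all but at most $r-1$ days.

The exceptional days may depend on the realized history.

*Proof.* Factor the matrix of Claim 1 as $(\ell_i\cdot w_j)$, now with $\ell_i,w_j\in\mathbb R^{r-1}$. The vector $\ell_t$ lies outside the span of its predecessors on at most $r-1$ days, since each such day raises the dimension of that span. Likewise, $w_t$ lies outside the span of its successors on at most $r-1$ days.

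On any other day, write $\ell_t=\sum_{i<t}a_i\ell_i$ and $w_t=\sum_{j>t}c_jw_j$. Then

$$\tilde b_t=a^\top G_tG_t^+G_tc=a^\top G_tc=b_t,$$

which proves part 1.

For part 2, subtract the matrices of the two models. The difference is lower triangular, has diagonal $\theta_t'-\theta_t$, and has rank at most $r+r'-2$. The rank of a triangular matrix is at least its number of nonzero diagonal entries. The same fact, applied to a single model, gives part 3. ∎

**Corollary 1.** If exposure is discrete and $\Pr(X_t=x\mid H_t)\ge\eta$, equivalent models give values of $T^{-1}\sum_tE[Y_t(x)]$ that differ by at most $(r+r'-2)/(\eta T)$.

*Proof.* We have $\eta\,E|\theta_t(H_t,x)-\theta'_t(H_t,x)|\le\Pr(\theta_t\ne\theta_t')$. Sum over $t$ and use part 2. ∎

### *Alternative Assumptions*

Either of the following can replace A4a. The outcome model remains unrestricted in both.

**A4b)** $U_t\in\mathbb R^d$, $X_t\in\mathbb R$, and

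$$X_t=f_t(H_t)+\alpha_t^\top U_t+\xi_t,\qquad U_{t+1}=g_t(H_{t+1})+F_tU_t+\zeta_t .$$

The functions $f_t,g_t$ are arbitrary, $\alpha_t$ and $F_t$ are nonrandom, and $F_t$ is nonsingular. Each error is centered Gaussian and independent of everything generated before it, with $\operatorname{Var}\xi_t>0$. Given $H_1$, $U_1$ is Gaussian with nonrandom covariance. Given $(H_t,X_t)$, $C_{t+1}$ is independent of $\mathcal F_t$.

**Claim 3.** Equivalent models satisfying A1–A3 and A4b have $\theta_t=\theta'_t$ almost surely on all but at most $d+d'$ days.

The proof is in Appendix 1. The second alternative needs no model for the exposure, and allows infinitely many latent functions to influence it.

**A4c)** $U_{t+1}$ is drawn from a fixed kernel $P(U_t,\cdot)$, and $C_{t+1}$ is then drawn given $(H_t,X_t,U_{t+1})$. For some constant $\Lambda$:

- $P$ is reversible with respect to a probability measure $\mu$ and has $\mu$-density at most $\Lambda$.
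- $P$ is injective on $L^2(\mu)$, and the absolute values $\sigma_1\ge\sigma_2\ge\cdots$ of its eigenvalues satisfy $\sigma_n^{1/n}\to0$.
- Changing the value of the confounder changes the conditional densities of exposure and covariates by a factor of at most $\Lambda$.

The first two conditions hold, for example, for daily values of a smooth nondegenerate diffusion reflected in a bounded interval. Its eigenvalues are $\exp\{-(c+o(1))n^2\}$ with $c>0$.

Let $D_t(u)$ be $\pi_t(X_t\mid H_t,u)$ divided by the density of $X_t$ given $H_t$.

**Claim 4.** Consider equivalent models satisfying A1–A3 and A4c. Suppose that in each model the functions $1/D_t$ lie in a fixed compact subset of $L^2(\mu)$. For every $\delta>0$ there is an $N$, not depending on $T$, such that almost surely $|\theta_t-\theta_t'|\le\delta$ on all but at most $N$ days.

The proof is in Appendix 2. On a bounded interval, compactness holds if $\log\pi_t$ is uniformly Lipschitz in $u$. It will not be needed for stationary series.

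### *Estimation*

Estimation from one series requires patterns to recur. Call a model *stationary* if it is a strictly stationary process on all integer times, $H_t$ is the entire past, and its mechanisms do not depend on $t$.

Consider stationary models satisfying A1–A3 and A4a, with finitely many exposure values, no covariates and at most $r$ confounder levels. Suppose that:

- $\pi$ and $B$ depend on $H_t$ only through the last $L\ge1$ exposures;
- $Y_t(x)$ is a function of $x$, those exposures, $U_t$ and independent daily noise;
- $\pi$, the entries of $B$ and $|\det B|$ are all at least $\eta>0$.

Fix $x$ and a pattern $h$ of $L$ exposures. For $k\ge1$, let $I_{tk}$ indicate that day $t$ is preceded by $h$ and begins $k$ consecutive repetitions of the pattern $(x,h)$. Let $\hat\psi_k$ be the sample mean of $Y_tI_{tk}$. Choose $\hat c$ by the linear program

$$\text{minimize }\max_{1\le j\le r}\Big|\hat\psi_j-\sum_{k=1}^rc_k\hat\psi_{j+k}\Big|\quad\text{subject to }\sum_{k=1}^r|c_k|\le\Lambda_0=2^r\eta^{-(r+1)(L+1)} .$$

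The corrected estimator $\hat\theta(x)$ is $\sum_k\hat c_k\hat\psi_k$, summed over the patterns $h$.

**Claim 5.** There is a constant $K$, depending only on $r$, $L$ and $\eta$, such that $E\{\hat\theta(x)-E[Y_t(x)]\}^2\le K/T$ for all $T\ge K$.

The proof is in Appendix 3. The bound is uniform, so it does not deteriorate when the future exposure is a weak proxy or the confounder levels are nearly indistinguishable.

## Results

**Theorem.**

**(a) Identification.** Let two stationary models satisfy A1–A3 and the same one of A4a, A4b or A4c. Their state spaces, dimensions and mechanisms may differ. If they give the same law to the series $(C_t,X_t,Y_t)$, they give the same conditional law to $Y_t(x)$ given $H_t$, for almost every $x$. For a discrete exposure this means every $x$.

**(b) The number of exceptional days is sharp.** For all $r,r'\ge1$ and $T\ge r+r'-2$, the bound in part 2 of Claim 2 is attained.

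**(c) Invertibility is necessary.** For every irreducible singular transition matrix, there are two equivalent stationary models with that matrix that satisfy A1–A3 and have different average causal effects.

**(d) The decay condition is sharp.** For every $c>0$, part (a) becomes false if $\sigma_n^{1/n}\to0$ in A4c is replaced by $\limsup\sigma_n^{1/n}\le c$.

*Proof.* By stationarity, $\Pr(\theta_t\ne\theta'_t)$ does not depend on $t$. Under A4a or A4b, Claim 2 or Claim 3 bounds $T$ times this probability by a constant, so the probability is zero. Appendix 2 reaches the same conclusion under A4c. By A3, $\theta_t(H_t,x)=\theta'_t(H_t,x)$ almost surely for almost every $x$. Applying this to the indicators of $Y_t\le c$ for rational $c$ proves (a). Parts (b)–(d) are proved in Appendix 4. ∎

The correction has a closed form in the linear setting of (3). Take a stationary model under A4b with $d=1$ and a finite-variance outcome, and let $m_t(h,x,u)=g(h)+\beta_1x+\beta_3u$. Put $\nu_t=X_t-E[X_t\mid H_t]$ and $c_k=\operatorname{Cov}(Y_t,\nu_{t+k})$.

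Equation 5 of Appendix 1 gives $c_k=\beta_3\Sigma J^k\alpha$ for $k\ge1$, with $J\ne0$. It also gives $c_0=\beta_1\operatorname{Var}\nu_t+\beta_3\Sigma\alpha$. Hence

$$\beta_1=\frac{c_0-c_1^2/c_2}{\operatorname{Var}\nu_t}, \tag{4}$$

where $c_1^2/c_2$ is read as zero if $c_2=0$. Two future days thus replace the sensitivity parameter.

For example, let $U_t$ have unit variance and autoregressive coefficient $1/2$. Let $X_t=U_t+\xi_t$ with $\operatorname{Var}\xi_t=1$, and let $\beta_3=1$. The lag-one exposure correlation is $\rho=1/4$, and the unknown $\lambda^*$ equals 14.

| Estimator | Large-sample bias |
|---|---|
| No future indicator | 1/2 |
| Future indicator added (3) | 7/15 |
| Sensitivity correction at the suggested starting value $\lambda=1/\rho$ (3) | 1/3 |
| Equation 4 | 0 |

## Discussion

We have shown that future exposures can remove residual confounding completely, without being assumed to be good proxies. Each day's exposure serves twice: as the exposure for its own day and as a future indicator for earlier days. To confound one day while escaping all later exposures, the confounder must use up a dimension, and a categorical confounder with invertible transitions has only $r-1$ to use.

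The argument does not recover the confounder. Any exposure process satisfying positivity is compatible with $r=1$, so the exposure series alone cannot reveal it. No sign conditions are needed either. An omitted day-of-week effect, for which the partial correction failed in (3), has a cyclic transition matrix and satisfies A4a.

The assumptions still need substantive support. A confounder with a component drawn afresh each day has a singular transition, and part (c) shows that its effect cannot in general be removed. Exposure measurement error and feedback from health events to later exposure are excluded. Earlier exposures may affect the outcome arbitrarily, but we identify only the effect of the current exposure.

Our rate of estimation covers only the finite setting of Claim 5. Its constant can be large, and we have not studied performance in small samples. Diffusions in several dimensions with nonlinear effects on exposure generally satisfy neither A4b nor A4c. By part (d), a result for them would have to use more than the decay of their eigenvalues.

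## Appendix 1 – the Gaussian case

*Proof of Claim 3.* Put $e_t=U_t-E[U_t\mid H_t]$ and $\nu_t=X_t-E[X_t\mid H_t]=\alpha_t^\top e_t+\xi_t$. The terms $f_t$ and $g_t$ are known from the history, and the covariates add no information about the errors. The Kalman recursion therefore applies. The error $e_t$ is centered Gaussian and independent of $H_t$, with covariance $\Sigma_t$, and

$$e_{t+1}=J_te_t-F_tk_t\xi_t+\zeta_t,\qquad k_t=\frac{\Sigma_t\alpha_t}{\operatorname{Var}\nu_t},\qquad J_t=F_t(I-k_t\alpha_t^\top).$$

The matrix $J_t$ is nonsingular, because $\det(I-k_t\alpha_t^\top)=\operatorname{Var}\xi_t/\operatorname{Var}\nu_t>0$. The innovations $\nu_s$ are independent, and

$$\operatorname{Cov}(e_t,\nu_s)=\Sigma_tJ_t^\top\cdots J_{s-1}^\top\alpha_s,\qquad s\ge t. \tag{5}$$

Let $k_{ts}$ be this covariance divided by $\operatorname{Var}\nu_s$. Then $e_t$ equals $\sum_{s\ge t}k_{ts}\nu_s$ plus a Gaussian residual independent of $H_{T+1}$. Let $\bar m_t(h,x,z)$ be the average of $m_t(h,x,E[U_t\mid H_t=h]+z+\text{residual})$ over that residual. With $\tilde\nu$ an independent copy of the innovations, Equation 1 and the definition of $\theta_t$ give

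$$E[Y_t\mid H_{T+1}]=\bar m_t\Big(H_t,X_t,\sum_{s\ge t}k_{ts}\nu_s\Big),\qquad \theta_t(h,x)=E\,\bar m_t\Big(h,x,\sum_{s\ge t}k_{ts}\tilde\nu_s\Big). \tag{6}$$

Stack the vectors $J_1^\top\cdots J_{s-1}^\top\alpha_s/\operatorname{Var}\nu_s$ of the two models into $w_s\in\mathbb R^{d+d'}$. On all but at most $d+d'$ days, $w_t=\sum_{s>t}a_sw_s$ for some constants $a_s$. Cancelling the invertible factor $J_1^\top\cdots J_{t-1}^\top$ and multiplying by $\Sigma_t$ shows that $k_{tt}=\sum_{s>t}a_sk_{ts}$ in both models.

On such a day, let $R(h,x,n)$ be the regression of $Y_t$ on $H_t=h$, $X_t=x$ and $(\nu_s)_{s>t}=n$. The later innovations are independent of $(H_t,X_t)$ and have a positive density. So, for almost every $(h,x)$, the two models share $R(h,x,n)$ for Lebesgue-almost every $n$. Set

$$n_s=\tilde\nu_s+a_s\{\tilde\nu_t-x+E[X_t\mid H_t=h]\},\qquad s>t.$$

This vector has a density, which is the same in both models. Substitution in Equation 6 gives $E\,R(h,x,n)=\theta_t(h,x)$ in each model. Hence $\theta_t=\theta_t'$. ∎

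## Appendix 2 – general state spaces

Dimension can now grow without bound, so we count only the dimensions lying near the slowly decaying eigenvectors. Invariant cones of this kind come from the theory of inertial manifolds (15).

**Lemma.** Let $P$ be a compact, self-adjoint, injective operator on a real Hilbert space, with $\sigma_n^{1/n}\to0$. Let $Q_n$ be the projection onto the orthogonal complement of its first $n$ eigenvectors. Fix $M\ge1$ and $\gamma>0$, and put $\kappa=1/(2M^2)$ and $\tau=\kappa\gamma/2$. The following holds for infinitely many $n$, or for $n$ equal to the dimension if that is finite.

Let $S_t$ be self-adjoint operators with spectrum in $[1/M,M]$, let $\|w_t\|\le M$, and let $W_t$ be finite-dimensional subspaces with

$$W_{t-1}\supseteq PS_t(W_t+\operatorname{span}w_t),\qquad 2\le t\le T .$$

Then at most $n$ of these $t$ satisfy both $\operatorname{dist}(w_t,W_t)\ge\gamma$ and $\|Q_nw_t\|\le\tau$.

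*Proof.* The decay condition implies $\liminf\sigma_{n+1}/\sigma_n=0$. In finite dimension $n$, set $\sigma_{n+1}=0$. Take any $n$ for which $\kappa_1=2M^2\sigma_{n+1}/\sigma_n$ satisfies $\kappa_1(1+M/\gamma)\le\kappa/2$. Write $Q=Q_n$ and $\mathcal K(a)=\{v:\|Qv\|\le a\|v\|\}$.

For a unit vector $v\in\mathcal K(\kappa)$,

$$\|(I-Q)S_tv\|\ge\langle v-Qv,S_tv\rangle\ge\frac1M-\kappa M=\frac1{2M}.$$

Thus $\|PS_tv\|\ge\sigma_n/(2M)$, while $\|QPS_tv\|\le\sigma_{n+1}M$. So the injective map $PS_t$ sends $\mathcal K(\kappa)$ into the smaller cone $\mathcal K(\kappa_1)$.

Let $d_t$ be the largest dimension of a subspace $V_t\subseteq W_t\cap\mathcal K(\kappa_1)$. Since $I-Q$ is injective on $V_t$, we have $d_t\le n$. The cone property gives $d_{t-1}\ge d_t$.

Now suppose that $t$ satisfies both conditions, and let $v=v_0+cw_t$ with $v_0\in V_t$. Then $|c|\le\|v\|/\gamma$ and $\|v_0\|\le(1+M/\gamma)\|v\|$, so

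$$\|Qv\|\le\{\kappa_1(1+M/\gamma)+\tau/\gamma\}\|v\|\le\kappa\|v\|.$$

The space $V_t+\operatorname{span}w_t$ therefore lies in $\mathcal K(\kappa)$, and its image shows that $d_{t-1}\ge d_t+1$. This can happen at most $n$ times. ∎

*Proof of Claim 4 and of part (a) under A4c.* Let $K_t(u)$ be the density of $C_t$ given $(H_{t-1},X_{t-1},U_t=u)$, divided by its density given $(H_{t-1},X_{t-1})$. Both $K_t$ and $D_t$ take values in $[1/\Lambda,\Lambda]$. For $t\ge2$, the $\mu$-density $p_t$ of $U_t$ given $H_t$ is at most $\Lambda^2$.

Let $S_t$ be multiplication by $K_tD_t$. Define $z_{tt}=1/D_t$, and for $s>t$ define $z_{ts}=PS_{t+1}\cdots PS_{s-1}PK_s$. Then $z_{t-1,s}=PS_tz_{ts}$ for $s\ge t$. Put $\ell_t=p_tD_t\,m_t(H_t,X_t,\cdot)$. Bayes' rule and Equation 1 give

$$\langle\ell_t,z_{ts}\rangle=E[Y_t\mid H_s]\quad(s>t),\qquad\langle\ell_t,z_{tt}\rangle=\theta_t .$$

Now work in $L^2(\mu)\oplus L^2(\mu')$ with $P\oplus P'$ and $S_t\oplus S_t'$. The decay condition persists, because the $2n$-th absolute eigenvalue of $P\oplus P'$ is at most $\max(\sigma_n,\sigma_n')$. Put

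$$w_t=(z_{tt},z'_{tt}),\qquad W_t=\operatorname{span}\{(z_{ts},z'_{ts}):t<s\le T+1\}.$$

By equivalence, $(\ell_t,-\ell'_t)$ is orthogonal to $W_t$. Its inner product with $w_t$ is $\theta_t-\theta_t'$, and its norm is at most $2\Lambda^3$. Hence $|\theta_t-\theta_t'|>\delta$ implies $\operatorname{dist}(w_t,W_t)\ge\gamma=\delta/(2\Lambda^3)$.

Apply the Lemma with $M=2\Lambda^2$. For each $n$ that it provides, at most $n$ days $t\ge2$ satisfy

$$|\theta_t-\theta'_t|>\delta\quad\text{and}\quad\|Q_nw_t\|\le\tau. \tag{7}$$

By injectivity the eigenvectors span the space. So $Q_nw\to0$ for every $w$, uniformly on compact sets. Choosing $n$ large proves Claim 4 with $N=n+1$.

For stationary models, the event in Equation 7 has the same probability on every day. That probability is at most $n/(T-1)$ for all $T$, so it is zero. Letting $n$ increase and then $\delta\to0$ gives $\theta_t=\theta_t'$ almost surely, without compactness. ∎

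## Appendix 3 – estimation

*Proof of Claim 5.* Let $A$ be the product of the $L+1$ matrices $\operatorname{diag}(\pi)B$ along the pattern $(x,h)$, starting from $h$. Let $\ell(u)$ be $m_t(h,x,u)$ times the probability that day $t$ is preceded by $h$ and has $U_t=u$. Put $\psi_k=\ell A^k\mathbf 1$. Then $\psi_k=E[Y_tI_{tk}]$ for $k\ge1$, and summing $\psi_0$ over $h$ gives $E[Y_t(x)]$.

The matrix $A$ is substochastic, so the absolute coefficients of its characteristic polynomial sum to at most $2^r$. Also $|\det A|\ge\eta^{(r+1)(L+1)}$. The Cayley–Hamilton theorem gives coefficients $c_k$ with $\sum|c_k|\le\Lambda_0$ and

$$\psi_j=\sum_{k=1}^rc_k\psi_{j+k},\qquad j\ge0 .$$

Let $\Delta=\max_{1\le k\le2r}|\hat\psi_k-\psi_k|$. The objective of the linear program is at most $(1+\Lambda_0)\Delta$ at $c$, and hence at $\hat c$. The numbers $e_j=\psi_j-\sum_k\hat c_k\psi_{j+k}$ therefore satisfy $|e_j|\le2(1+\Lambda_0)\Delta$ for $1\le j\le r$. They also obey the true recurrence, so $e_0=\sum_jc_je_j$. Consequently,

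$$\Big|\sum_k\hat c_k\hat\psi_k-\psi_0\Big|\le|e_0|+\Lambda_0\Delta\le2(1+\Lambda_0)^2\Delta .$$

The chain formed by $U_t$ and the preceding $L$ exposures has all $L$-step transition probabilities at least $\eta^{2L}$. Covariances of the bounded terms $Y_tI_{tk}$ thus decay geometrically, uniformly over the class, and $E\Delta^2=O(1/T)$. Summing over the at most $\eta^{-L}$ patterns completes the proof. ∎

## Appendix 4 – sharpness

Exposure and outcome are binary in all three constructions. For a function $f$ with $|f|\le1$, a *day of type $f$* has

$$\Pr(X_t=x,Y_t=y\mid U_t=u,\text{ the past})=\tfrac14+\tfrac18(x-y)f(u).$$

We generate $Y_t(x)$ from the implied conditional law using independent noise. Then

$$\Pr\{Y_t(1)=1\mid u\}=\frac2{4+f(u)},\qquad\Pr\{Y_t(0)=0\mid u\}=\frac2{4-f(u)}.$$

If $f(U_t)$ has mean zero and is not identically zero, Jensen's inequality gives $E[Y_t(1)]>1/2>E[Y_t(0)]$. If it is a fair sign, the two means are $8/15$ and $7/15$. On a day of type 0 both equal $1/2$.

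Suppose that $U_t$ evolves on its own, every day has type $f$ or type 0, and

$$E\prod_{t\in S}f(U_t)=0\quad\text{for every nonempty finite set }S\text{ of type-}f\text{ days}. \tag{8}$$

Expanding the likelihood shows that the pairs $(X_t,Y_t)$ are independent and uniform. It also shows that, on a type-$f$ day, $f(U_t)$ has mean zero given the observed past.

*Proof of (b).* For $r\ge2$, let $\mu$ be a positive distribution with mass $1/2$ on state 1. Let $f=f_1$ equal $1$ on that state and $-1$ elsewhere. Extend $1,f_1$ to an orthonormal basis $1,f_1,\dots,f_{r-1}$ of $L^2(\mu)$. For $j\ge2$, $f_j$ vanishes at state 1, so $f_1f_j=-f_j$. With $f_r=f_1$ and $\kappa>0$ small, put

$$B(u,u')=\mu(u')\Big\{1+\kappa\sum_{j=1}^{r-1}f_{j+1}(u)f_j(u')\Big\}.$$

This is a nonsingular transition matrix with $Bf_j=\kappa f_{j+1}$. Start it from its stationary law $\mu$.

Give type $f$ to $r-1$ consecutive days and type 0 to the rest. Evaluate Equation 8 backward from the last day of $S$. At most $r-2$ steps are needed, and each raises the index of $f_j$ by one. The result is a multiple of some $f_j$, which has mean zero.

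Use this construction with $r$ levels on days $1,\dots,r-1$ in one model, and with $r'$ levels on the next $r'-1$ days in the other. A model with one level has only type-0 days. The models are equivalent, and $|\theta_t-\theta_t'|=1/30$ on all $r+r'-2$ days. ∎

*Proof of (c).* Choose $f\ne0$ with $Bf=0$ and $|f|\le1$. Under the stationary law, Equation 8 holds for every $S$. The model in which all days have type $f$ is therefore equivalent to the one in which all have type 0. Only the first has a nonzero effect. ∎

*Proof of (d).* We let the exposure mechanism push the trace of each confounded day into ever faster eigenvectors, which makes room for another confounded day. Eden, Zelik and Kalantarov (16) used a similar shifting of modes for parabolic equations.

*The confounder.* Its states are grouped in cells $j=0,1,\dots$, and $\mu$ spreads mass $2^{-j-1}$ uniformly over cell $j$. A cell $j\ge1$ has four states $(a,s)\in\{\pm1\}^2$. Cell 0 has two states, with $a=1$ and $s=\pm1$. Call a function even or odd according to its parity in $s$.

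Let $R_j$ equal $2^{(j+1)/2}as$ on cell $j$ and zero elsewhere, and let $L_j=aR_j$ for $j\ge1$. These functions form an orthonormal basis of the odd functions. Let $1,g_1,g_2,\dots$ be an orthonormal basis of the even functions, with each $g_k$ bounded. For $0<q<1/2$, define

$$P1=1,\quad PR_j=\kappa q^jL_{j+1},\quad PL_{j+1}=\kappa q^jR_j,\quad Pg_k=\kappa q^kg_k/\|g_k\|_\infty^2 .$$

For small $\kappa>0$, the series for the kernel converges uniformly to a symmetric density with values in $[1/2,3/2]$. Thus $P$ is a reversible, injective transition operator that preserves parity. It satisfies $\limsup\sigma_n^{1/n}\le q^{1/3}$, which is below $c$ for small $q$.

*The exposure.* Fix the exposures and outcomes before day $t$, and let $\phi_t$ be their joint density with $U_t$. To obtain $\phi_{t+1}$, multiply $\phi_t$ by the conditional probability of the day's observations and apply $P$.

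The covariate $C_t$ is a deterministic function of past exposures. It records the kind of day, a residue $i$ modulo 3, and a slope $z\in\mathbb R\cup\{\infty\}$. We maintain the following property:

> On each *mixing day*, the odd part of $\phi_t$ is a combination of the vectors $L_j+zR_j$ with $j\ge1$ and $j\equiv i$.

For $z=\infty$ the vectors are $R_j$. Start with $U_1\sim\mu$ on a mixing day with $i=1$ and $z=0$. The rules are as follows, and under rules 1 and 2 the outcome is an independent fair coin.

1. **Mixing day.** Let $\Pr(X_t=1\mid u)=(1+\beta a)/2$. Here $\beta=-1/z$ if $|z|\ge2$; otherwise $\beta=\pm1/2$ with $\beta z\ge0$. Multiplication by $1\pm\beta a$ changes the slope to $(z\pm\beta)/(1\pm\beta z)$. If $|z|\ge2$ and $X_t=1$, the vectors become multiples of $R_j$, which $P$ sends to multiples of $L_{j+1}$. Call this an *advance*, and begin a mixing day with residue $i+1$ and slope 0. In all other cases a scaling day follows.

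2. **Scaling day.** With the updated slope $z$, the vectors are now multiples of $R_{j-1}+qzL_{j+1}$. Let $\Pr(X_t=1\mid u)$ be $q^2/8$ on cells congruent to $i-1$ and $1/2$ elsewhere. Multiplying and applying $P$ returns each vector to cell $j$, with a slope that does not depend on $j$. If $X_t=1$, that slope is $4z$. A mixing day follows.

3. **Confounded day.** After each advance from residue 0, insert a day of type 0 and then a day of type $f$ before the next mixing day. Here $f=s$ on cell 0 and $f=0$ elsewhere. On the type-$f$ day, the odd part is a combination of $R_3,R_6,\dots$, so its product with $f$ is zero. The product of $f$ with the even part is a multiple of $R_0$. On the next day, the odd part is therefore a combination of $L_1,L_4,\dots$, as required.

All exposure probabilities are at least $q^2/8$, so the last condition of A4c holds.

*Comparison.* Let the second model replace $f$ by 0. The only odd multiplier in the first model is $f$, and its product with the odd part of $\phi_t$ always vanishes. The even parts of $\phi_t$ thus evolve identically in the two models. Observed probabilities are integrals of $\phi_t$ and depend only on its even part, so the models are equivalent.

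The second model has no causal effect. In the first, on a type-$f$ day, $f(U_t)$ has mean zero and equals $\pm1$ with probability at least $1/4$. The average effect on such a day is therefore at least $1/60$, and on other days it is zero.

*Stationary versions.* Starting on any mixing day, three successive exposures equal to 1 force an advance. The first either advances or gives $|z|\ge1/2$, the second gives $|z|\ge2$, and the third advances. Type-$f$ days therefore recur within bounded expected time.

In each model, $(C_t,U_t)$ is a Markov chain on a countable set. Because the density of $P$ is at least $1/2$, the chain reaches one fixed state within bounded expected time from every state. Its time-averaged laws thus converge in total variation to a stationary law, under which type-$f$ days have positive probability. Equality of the observed laws and the difference in average effects both pass to this limit. ∎
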